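\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\setenumerate{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\M}{M}

\title[Nilspaces as nilmanifolds]{Representing nilspaces as nilmanifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

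\begin{document}

\begin{abstract}
Antol\'\i n Camarena and Szegedy proved that a compact ergodic nilspace whose structure groups are tori is a nilmanifold. Gutman, Manners and Varj\'u reached the same conclusion when the structure groups are Lie and the spaces of cubes are connected. We give a short proof of the latter theorem, together with its disconnected and dynamical versions.

The main step is to construct small translations. We build them as maps of sets, with no regularity, using the fact that every bounded real cocycle is a coboundary. This fact follows from corner completion by a telescoping argument. The maps so obtained are automatically continuous, because a bounded real polynomial is constant. The argument uses no Haar measure, and no continuous or measurable sections of bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nilspaces were introduced by Antol\'\i n Camarena and Szegedy \cite{CS12}, building on the parallelepiped structures of Host and Kra \cite{HK08}. The elementary part of their theory presents a compact nilspace $X$ as a tower of extensions by compact abelian groups, the \emph{structure groups} of $X$. This paper concerns the next stage, in which a nilpotent Lie group is recovered from the tower. The result is as follows; definitions and a more precise statement are in Section \ref{sec:statements}.

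\begin{theorem}\label{thm:simple}
Let $X$ be a compact ergodic nilspace of degree $s$ satisfying one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the structure groups are tori;
\item the structure groups are Lie, and every space of cubes $C^n(X)$ is connected;
\item $X$ is locally connected, its covering dimension is finite, and every $C^n(X)$ is connected.
\end{enumerate}
Then there are a connected filtered Lie group $G_\bullet$ of degree at most $s$, a discrete co-compact subgroup $\Gamma$, and a homeomorphism $G/\Gamma\to X$ carrying the Host--Kra cubes onto the cubes of $X$.
\end{theorem}

Case (a) is \cite[Theorem 7]{CS12}, of which Candela gave a detailed account \cite[Theorem 2.9.17]{Can2}. It is used, for example, in the recent proof of the Jamneshan--Tao conjecture \cite{CGS26}. Case (b), which contains (a), is the main theorem of Gutman, Manners and Varj\'u \cite[Theorem 2.18]{GMV2}. Case (c) is stated as \cite[Theorem 1.1]{GMV2}, and is reduced to (b) in \cite{GMV3} by means of the general structure theory of nilspaces.

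These proofs all turn on lifting a small translation through the top extension in the tower. One chooses a provisional lift, measures its failure to be a translation by a cocycle, and corrects it by showing that this cocycle is a coboundary. In \cite{CS12,Can2} the lift is Borel, and the correction relies on continuous systems of Haar measures on spaces of cubes. In \cite{GMV2} the lift is continuous, which calls for Gleason's theorem on local sections and a patching argument. The correction is then found by a double induction, integrating over Host--Kra groups of the structure groups.

We keep this plan, but carry it out with less.
\begin{itemize}
\item The provisional lift sends each point to a nearest point of the appropriate fiber. It need not be measurable, so there is nothing to construct.
\item The cocycle theorem is proved for arbitrary bounded cocycles, in under a page. The proof involves neither the topology nor the structure groups.
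\item A single uniqueness statement, about sequences $\NN\to X$, shows that the corrected lift is continuous, that it is invertible, and that stabilizers are discrete.
\end{itemize}

Beyond textbook facts, cases (a) and (b) use two outside results, both of which are also taken as given in \cite{GMV2}. One is the weak structure theorem, which defines the structure groups. The other says that an extension of one Lie group by another is Lie. The paper \cite{GMV2} also contains a cocycle theorem for fibrations, intended for use in \cite{GMV3}; we neither need nor reprove it.

Several ingredients are borrowed. Translations come from \cite{HK08,CS12}. The plan described above, and the correction of a cube one vertex at a time, come from \cite{CS12}. The discrepancy cocycle, the criterion in Lemma \ref{lem:criterion} and the proof of Lemma \ref{lem:lie} follow \cite{GMV2}. Lemma \ref{lem:extension} is a variant of simplicial completion \cite{CS12,Can1}, and similar extension results over $\ZZ^m$ appear in \cite{CGS23}. Theorem \ref{thm:unique} is a relative of the rigidity results in \cite[Lemma 3.25]{CS12}, \cite[Section 5]{GMV2} and \cite[Section 3]{CGS20}. Automatic continuity was known for Borel translations \cite{CS12}. Finally, our proof of the cocycle theorem adapts two devices from the stability theory of functional equations: Hyers' division of a bounded error by a large integer \cite{H41}, and Sz\'ekelyhidi's use of invariant means \cite{Sz82}. What we believe to be new is that proof, and the observation that small translations can be constructed with no attention to regularity.

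\subsection{Structure of the paper}

Section \ref{sec:statements} contains the definitions and the precise theorem. In Section \ref{sec:steps} we deduce the theorem from Proposition \ref{prop:key}, which says that small translations exist and are unique. Section \ref{sec:translations} proves that proposition from Theorems \ref{thm:cocycle} and \ref{thm:unique}. These are proved in Section \ref{sec:cocycles}, using only the preliminaries of Section \ref{sec:statements}. Appendix \ref{app} gives a direct reduction of case (c) to case (b).

\section{Definitions and statements}\label{sec:statements}

Throughout, $\NN=\{0,1,2,\dots\}$, and $|v|$ is the sum of the coordinates of $v\in\NN^m$. We order $\NN^m$ coordinatewise. Lie groups need not be connected.

\subsection{Nilspaces}

A \emph{morphism of discrete cubes} is a map $\{0,1\}^m\to\{0,1\}^n$ each of whose coordinates has the form $0$, $1$, $\omega_i$ or $1-\omega_i$. A \emph{compact ergodic nilspace of degree $s$} is a non-empty compact metric space $X$, with closed sets $C^n(X)\subseteq X^{\{0,1\}^n}$ of \emph{$n$-cubes} for $n\ge0$, such that:
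\begin{itemize}
\item a cube precomposed with a morphism of discrete cubes is a cube;
\item (ergodicity) $C^0(X)=X$ and $C^1(X)=X^2$;
\item (completion) a map $\{0,1\}^n\setminus\{\vec1\}\to X$ whose restriction to each face $\{\omega_i=0\}$ is a cube extends to an $n$-cube;
\item this extension is unique when $n=s+1$.
\end{itemize}
We shorten this to \emph{nilspace}, and we do not require $s$ to be minimal.

For $a,b\colon\{0,1\}^n\to X$, let $[a,b]_j$ be the map on $\{0,1\}^{n+1}$ that restricts to $a$ on $\{\omega_j=0\}$ and to $b$ on $\{\omega_j=1\}$. We omit the subscript when $j=n+1$. We call $a$ and $b$ \emph{parallel}, and write $a\parallel b$, if $[a,b]_j$ is a cube. This does not depend on $j$. For a map $\alpha$ from $\{0,1\}^n$ to an abelian group, put
\[
\Sigma(\alpha)=\sum_{\omega}(-1)^{|\omega|}\alpha(\omega).
\]

Write $x\sim_k y$ if there are two $(k+1)$-cubes that agree away from $\vec1$ and take the values $x$ and $y$ at $\vec1$. The following is due to \cite{CS12}; see \cite[Proposition 5.1, Theorem 5.4 and Section 6]{GMV1}.

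\begin{theorem}[Weak structure theorem]\label{thm:weak}
Let $X$ be a nilspace of degree $s\ge1$. Each $\sim_k$ is a closed equivalence relation. The quotient $X_k=X/{\sim_k}$, whose cubes are the images of the cubes of $X$, is a nilspace of degree $k$, and $(X_k)_j=X_j$ for $j\le k$. Moreover, there is a compact metrizable abelian group $A_s(X)$ acting freely and continuously on $X$ such that:
\begin{enumerate}
\item its orbits are the fibers of $X\to X_{s-1}$;
\item for $c\in C^n(X)$ and $\alpha\colon\{0,1\}^n\to A_s(X)$, the configuration $\alpha.c$ is a cube if and only if the alternating sum of $\alpha$ vanishes on every face of dimension $s+1$.
\end{enumerate}
\end{theorem}

Note that $X_0$ is a point and that $X_k=X$ for $k\ge s$. The \emph{structure groups} of $X$ are the groups $A_k=A_k(X_k)$, and $X$ is \emph{Lie-fibered} if all of them are Lie. In inductions on $s$ we always write
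\[
Y=X_{s-1},\qquad \pi\colon X\to Y,\qquad A=A_s .
\]
By compactness, none of our results depends on the choice of metric. In an inductive step we may therefore assume that the metric $d$ on $X$ is $A$-invariant, replacing it by $\max_a d(a.x,a.y)$, and that the distance on $Y$ is the distance between orbits.

Suppose that $A$ is Lie, and identify its identity component with $(\RR/\ZZ)^r$. For $a$ in this component, let $|a|$ be the least supremum norm of a representative of $a$ in $\RR^r$; for other $a$ put $|a|=1$. Call $a$ \emph{small} if $|a|<2^{-s-1}$, and in that case let $\tilde a$ be the representative of least norm. An integer vector of norm less than $1$ is zero, so
\begin{equation}\label{eq:lift}
\sum_{i=1}^N\pm a_i=0\quad\Longrightarrow\quad\sum_{i=1}^N\pm\tilde a_i=0
\qquad\text{if the $a_i$ are small and $N\le2^{s+1}$.}
\end{equation}

\subsection{Polynomial maps}

A \emph{parallelepiped} in $\NN^m$ is a map $q\colon\{0,1\}^n\to\NN^m$ of the form $q(\omega)=t+\sum_i\omega_ih_i$, with \emph{base} $t\in\NN^m$ and \emph{edges} $h_i\in\NN^m$. Let $D\subseteq\NN^m$ be a non-empty \emph{down-set}, meaning that $u\le v\in D$ implies $u\in D$. A map $p\colon D\to X$ is \emph{polynomial} if $p\circ q$ is a cube for every parallelepiped $q$ with values in $D$. For instance, an $n$-cube is a polynomial map on $\{0,1\}^n\subseteq\NN^n$.

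\begin{lemma}\label{lem:extension}
Every polynomial map $p\colon D\to X$ extends to a polynomial map $\NN^m\to X$. In particular, for any $x,y\in X$ there is a polynomial map $p\colon\NN\to X$ with $p(0)=x$ and $p(1)=y$.
\end{lemma}

\begin{proof}
Choose $v\notin D$ with $|v|$ minimal. It is enough to extend $p$ to the down-set $D\cup\{v\}$, since repeating this step exhausts $\NN^m$. Split the coordinates of $\{0,1\}^{|v|}$ into blocks of sizes $v_1,\dots,v_m$, and let $\sigma\colon\{0,1\}^{|v|}\to\NN^m$ sum each block. Then $p\circ\sigma$ is defined away from $\vec1$ and is a cube on each face $\{\omega_i=0\}$. By completion, we can choose $p(v)$ so that $p\circ\sigma$ is a cube.

A parallelepiped $q$ in $D\cup\{v\}$ that does not lie in $D$ has $t+\sum_ih_i=v$. So $q=\sigma\circ\tau$, where the morphism $\tau$ sets $t_j$ coordinates of the $j$th block equal to $1$ and, for each $i$, sets $(h_i)_j$ of them equal to $\omega_i$. Hence $p\circ q$ is a cube. The last assertion follows by ergodicity.
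\end{proof}

\begin{corollary}\label{cor:glue}
If $a\parallel b\parallel e$ are $n$-cubes, there is an $(n+2)$-cube $u$ with
\[
u(\cdot,0,0)=a,\qquad u(\cdot,1,0)=b,\qquad u(\cdot,1,1)=e .
\]
In particular $a\parallel e$, so parallelism is an equivalence relation on $C^n(X)$.
\end{corollary}

\begin{proof}
Place $b$, $a$, $e$, in this order, on the three layers of the down-set $\{0,1\}^n\times\{00,10,01\}$. This map is polynomial: a parallelepiped lies below its top vertex, and hence within the domain of $[b,a]$ or of $[b,e]$. Extend the map, restrict it to $\{0,1\}^{n+2}$, and reflect coordinate $n+1$. This gives $u$, whose restriction to $\{\omega_{n+1}=\omega_{n+2}\}$ is $[a,e]$.
\end{proof}

\subsection{Translations}

For any map $\phi\colon X\to X$, put $\|\phi\|=\sup_xd(x,\phi(x))$. Let $\Aut(X)$ be the group of homeomorphisms $\phi$ such that $\phi$ and $\phi^{-1}$ send cubes to cubes. With the topology of uniform convergence it is a second countable topological group. For a face $F\subseteq\{0,1\}^n$, let $[\phi]_F$ be the configuration equal to $\phi$ on $F$ and to $\id$ elsewhere. It acts vertex by vertex on maps $\{0,1\}^n\to X$.

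\begin{definition}
Let $k\ge1$. A map $\phi\colon X\to X$, not assumed to be measurable or bijective, is a \emph{rough $k$-translation} if $[\phi]_F.c$ is a cube for every cube $c$ and every face $F$ of codimension at most $k$. If also $\phi\in\Aut(X)$, it is a \emph{$k$-translation}. The set of $k$-translations is denoted by $\Aut_k(X)$.
\end{definition}

Taking codimension $0$ shows that rough translations send cubes to cubes. It is usual to ask only for codimension exactly $k$. This is equivalent: one can add dummy coordinates to $c$, partition $F$ into faces of codimension $k$, and apply $\phi$ on these in turn.

We recall the standard formal properties. To obtain $[\phi^{-1}]_F.c$, apply $\phi$ on all the other faces parallel to $F$ and then $\phi^{-1}$ everywhere. It follows that the sets $\Aut_k(X)$ form a decreasing sequence of closed subgroups of $\Aut(X)$. The commutator of $[\phi]_F$ and $[\psi]_{F'}$ is $[\phi\psi\phi^{-1}\psi^{-1}]_{F\cap F'}$, whence
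\begin{equation}\label{eq:commutator}
[\Aut_i(X),\Aut_j(X)]\subseteq\Aut_{i+j}(X).
\end{equation}
Applying $\phi\in\Aut_k(X)$ at the top vertex of a constant $k$-cube shows that $\phi(x)\sim_{k-1}x$ for all $x$. In particular $\Aut_{s+1}(X)$ is trivial. Finally, $A\subseteq\Aut_s(X)$ by Theorem \ref{thm:weak}(ii).

Let $G_k$ be the identity component of $\Aut_k(X)$, and put $G=G_0=G_1$. For $i,j\ge1$, the commutators of elements of $G_i$ with elements of $G_j$ form a connected set containing $\id$, so \eqref{eq:commutator} gives $[G_i,G_j]\subseteq G_{i+j}$. Thus $G_\bullet$ is a filtration of degree at most $s$. Its \emph{Host--Kra group} $\HK^n(G_\bullet)\le G^{\{0,1\}^n}$ is generated by the elements $[g]_F$, where $F$ has some codimension $k\ge0$ and $g\in G_k$. This group acts on $C^n(X)$. It is connected, being generated by connected subgroups. The \emph{Host--Kra cubes} of a quotient $G/\Gamma$ are the images of the elements of $\HK^n(G_\bullet)$.

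\subsection{Structural results}

The next theorem contains \cite[Theorems 2.18 and 2.19]{GMV2}.

\begin{theorem}\label{thm:main}
Let $X$ be a Lie-fibered nilspace of degree $s$. Fix $x_0\in X$, let $\Stab(x_0)$ be its stabilizer in $\Aut_1(X)$, and put $\Gamma=G\cap\Stab(x_0)$.
\begin{enumerate}
\item The groups $\Aut_k(X)$ and $G_k$ are Lie, and are nilpotent of class at most $s$.
\item The group $\Stab(x_0)$ is discrete, and $\Gamma\cap G_k$ is co-compact in $G_k$ for every $k$.
\item The connected components of $C^n(X)$ are open and finite in number, and they are the orbits of $\HK^n(G_\bullet)$.
\item The map $g\Gamma\mapsto g(x_0)$ is a homeomorphism from $G/\Gamma$ onto the component of $x_0$. If $\Aut_1(X)$ permutes the components of $X$ transitively, then evaluation at $x_0$ also induces a homeomorphism $\Aut_1(X)/\Stab(x_0)\to X$.
\item If every $C^n(X)$ is connected, then $G/\Gamma\to X$ is a homeomorphism carrying the Host--Kra cubes onto the cubes of $X$.
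\end{enumerate}
\end{theorem}

This gives case (b) of Theorem \ref{thm:simple}. To see that (a) implies (b), note that the maps $\alpha$ allowed in Theorem \ref{thm:weak}(ii) are those of the form
\[
\alpha(\omega)=\sum_{|S|\le s}a_S\prod_{i\in S}\omega_i,\qquad a_S\in A .
\]
If $A$ is a torus, $C^n(X)\to C^n(Y)$ is therefore a surjection of compact spaces with connected fibers. By induction on $s$, the space $C^n(X)$ is connected under (a).

We also recover the dynamical statement \cite[Corollary 2.20]{GMV2}.

\begin{corollary}
Suppose that a topological group $H$ acts minimally on a Lie-fibered nilspace $X$ through a continuous homomorphism $H\to\Aut_1(X)$. Then $(H,X)$ is isomorphic to the nilsystem $(H,\Aut_1(X)/\Stab(x_0))$.
\end{corollary}

\begin{proof}
The components of $X$ are open, so each $H$-orbit meets all of them. Now apply Theorem \ref{thm:main}(iv).
\end{proof}

\section{From small translations to the structural result}\label{sec:steps}

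In this section $X$ is a Lie-fibered nilspace of degree $s$. We deduce Theorem \ref{thm:main} from the following statement.

\begin{proposition}\label{prop:key}\leavevmode
\begin{enumerate}
\item There is $\eps>0$ such that a cube-preserving map $\phi\colon X\to X$ with $\|\phi\|\le\eps$ and with a fixed point is the identity.
\item For all $k\ge1$ and $\eta>0$ there is $\delta>0$ with the following property. If $x\sim_{k-1}y$ and $d(x,y)\le\delta$, then some $\phi\in\Aut_k(X)$ has $\phi(x)=y$ and $\|\phi\|\le\eta$.
\end{enumerate}
\end{proposition}

\subsection{The translation groups are Lie}

\begin{lemma}\label{lem:ev}
For $x\in X$ and $k\ge1$, the map $\ev_x\colon g\mapsto g(x)$ is a local homeomorphism from $\Aut_k(X)$ to the $\sim_{k-1}$-class of $x$.
\end{lemma}

\begin{proof}
The map is continuous. It is open, because by Proposition \ref{prop:key}(ii) every point of the class near $g(x)$ equals $\phi g(x)$ for some $\phi\in\Aut_k(X)$ near $\id$. If $g(x)=g'(x)$ and $g,g'$ are uniformly within $\eps$ of each other, then $g'g^{-1}=\id$ by Proposition \ref{prop:key}(i). So the map is locally injective.
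\end{proof}

We use the Gleason--Kuranishi extension theorem \cite[Theorem 3.1]{G51}: if a topological group $H$ has a closed normal subgroup $K$ such that $K$ and $H/K$ are Lie, then $H$ is Lie.

\begin{lemma}\label{lem:lie}
Each $\Aut_k(X)$ is a Lie group. In particular, $G_k$ is open in $\Aut_k(X)$.
\end{lemma}

\begin{proof}
Closed subgroups of Lie groups are Lie, so we may take $k=1$. We induct on $s$, the case $s=0$ being trivial. Automorphisms preserve $\sim_{s-1}$, and cubes of $Y$ lift to $X$. Hence there is a continuous homomorphism $\pi_*\colon\Aut_1(X)\to\Aut_1(Y)$ with
\[
\ev_{\pi(x)}\circ\,\pi_*=\pi\circ\ev_x\qquad(x\in X).
\]
The right-hand side is an open map and $\ev_{\pi(x)}$ is a local homeomorphism, so $\pi_*$ is open. Writing $K=\ker\pi_*$, we see that $\Aut_1(X)/K$ is isomorphic to an open subgroup of $\Aut_1(Y)$, and so is Lie.

The group $K$ contains $A$. Fix $x$. If $g\in K$ is near $\id$, then $g(x)=a.x$ for some $a\in A$ near $0$, and $g=a$ by local injectivity of $\ev_x$. So $A$ is open in $K$, and $K$ is Lie. The extension theorem completes the proof.
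\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:orbits}
The orbits of $\HK^n(G_\bullet)$ on $C^n(X)$ are open.
\end{lemma}

\begin{proof}
Let $c_i\to c$ in $C^n(X)$. We must show that $c_i$ lies in the orbit of $c$ for large $i$. Go through the vertices $v$ in order of non-decreasing $|v|$. At each step we discard finitely many $c_i$ and move the others within their orbits, so that they still converge to $c$ and agree with $c$ at all vertices visited so far.

Let $v$ be the next vertex and put $k=\max(|v|,1)$. The restrictions of $c_i$ and $c$ to the face $\{\omega\le v\}$ agree away from $v$, so $c_i(v)\sim_{k-1}c(v)$. (For $v=\vec0$ this is ergodicity.) By Proposition \ref{prop:key}(ii), for large $i$ there are $\phi_i\in\Aut_k(X)$ with $\phi_i(c_i(v))=c(v)$ and $\phi_i\to\id$. By Lemma \ref{lem:lie}, eventually $\phi_i\in G_k=G_{|v|}$. The face $F=\{\omega\ge v\}$ has codimension $|v|$ and contains no earlier vertex, so we may replace $c_i$ by $[\phi_i]_F.c_i$.
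\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:lie} and \eqref{eq:commutator}.

Lemma \ref{lem:ev} shows that $\Stab(x_0)$ is discrete. Since $G_k$ is open in $\Aut_k(X)$, the same lemma shows that the $G_k$-orbits partition the compact $\sim_{k-1}$-class of $x_0$ into open sets. These orbits are therefore compact. The continuous bijection
\[
G_k/(\Gamma\cap G_k)\to G_k.x_0
\]
is open, and so is a homeomorphism. This proves (ii).

The orbits of $\HK^n(G_\bullet)$ are connected and open, and they partition the compact space $C^n(X)$. This proves (iii). The case $n=0$ shows that $G.x_0$ is the component of $x_0$, which gives the first half of (iv). Under the hypothesis of the second half, the open map $\ev_{x_0}\colon\Aut_1(X)\to X$ is surjective, and the conclusion follows. In (v), part (iii) says that $C^n(X)$ is the orbit of the constant cube at $x_0$, as required.
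\end{proof}

\section{Constructing small translations}\label{sec:translations}

We now prove Proposition \ref{prop:key}, assuming two theorems whose proofs are in Section \ref{sec:cocycles}.

\begin{definition}
Let $\ell\ge1$. A function $\rho$ from $C^\ell(X)$ to an abelian group is an \emph{$\ell$-cocycle} if
\[
\rho([a,e]_j)=\rho([a,b]_j)+\rho([b,e]_j)
\]
for all $1\le j\le\ell$ and all $(\ell-1)$-cubes $a\parallel b\parallel e$. No regularity is assumed.
\end{definition}

\begin{theorem}\label{thm:cocycle}
Let $X$ be a nilspace, let $x\in X$, and let $\rho\colon C^\ell(X)\to\RR$ be a bounded cocycle. Then there is $f\colon X\to\RR$ with $f(x)=0$ and $\|f\|_\infty\le\|\rho\|_\infty$ such that $\rho(c)=\Sigma(f\circ c)$ for all $c\in C^\ell(X)$.
\end{theorem}

\begin{theorem}\label{thm:unique}
For every Lie-fibered nilspace $X$ there is $\eps>0$ with the following property. If $p,p'\colon\NN\to X$ are polynomial, $p(0)=p'(0)$, and $d(p(t),p'(t))\le\eps$ for all $t$, then $p=p'$.
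\end{theorem}

For the rest of this section $X$ is Lie-fibered of degree $s$.

\subsection{Rough translations}

Fix $1\le k\le s$ and put $\ell=s+1-k$. For $b\in C^n(X)$ and a map $\phi\colon X\to X$, define a configuration on $\{0,1\}^n\times\{0,1\}^k$ by
\[
b^\phi(\omega,\omega')=
\begin{cases}
\phi(b(\omega))&\text{if }\omega'=\vec0,\\
b(\omega)&\text{otherwise.}
\end{cases}
\]
We say that $\phi$ \emph{lifts} $\bar\phi\colon Y\to Y$ if $\pi\circ\phi=\bar\phi\circ\pi$.

\begin{lemma}\label{lem:criterion}
Suppose that $\phi$ lifts a rough $k$-translation of $Y$, and that $b^\phi$ is a cube for every $b\in C^\ell(X)$. Then $\phi$ is a rough $k$-translation.
\end{lemma}

\begin{proof}
First let $F=\{0,1\}^\ell\times\{\vec0\}$, and call $c\in C^{s+1}(X)$ \emph{good} if $[\phi]_F.c$ is a cube. By hypothesis, cubes that do not depend on the last $k$ coordinates are good. For $j>\ell$ write $c=[c_0,c_1]_j$, so that $[\phi]_F.c=[c_0',c_1]_j$ with $c_0'$ determined by $c_0$. If $[c_0,c_0]_j$ is good, then $c_0'\parallel c_0\parallel c_1$, and so $c$ is good. Applying this to each $j>\ell$ in turn shows that every $c$ is good. By symmetry, and by partitioning larger faces, the same holds for every face $F\subseteq\{0,1\}^{s+1}$ of codimension at most $k$.

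Now let $c$ be a cube of any dimension and let $F$ have codimension at most $k$. The configuration $[\phi]_F.c$ projects to a cube of $Y$, so it equals $\alpha.c'$ for some cube $c'$ of $X$. By the previous paragraph, each of its faces of dimension $s+1$ is a cube. By Theorem \ref{thm:weak}(ii), the alternating sums of $\alpha$ on these faces vanish, and hence $\alpha.c'$ is a cube.
\end{proof}

Let $\Omega$ be the compact set of maps $u\colon\{0,1\}^{s+1}\to X$ that project to cubes of $Y$. Each has the form $u=\alpha.c$ with $c\in C^{s+1}(X)$, and we define its \emph{discrepancy} to be $\Delta(u)=\Sigma(\alpha)\in A$. By Theorem \ref{thm:weak}(ii) this is well defined, and it vanishes exactly when $u$ is a cube. Clearly $\Delta(\beta.u)=\Delta(u)+\Sigma(\beta)$. The function $\Delta$ is continuous, because $(\alpha,c)\mapsto\alpha.c$ is a continuous surjection of compact metric spaces and hence a quotient map.

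Moreover, if $[a,b]_j$ and $[b,e]_j$ lie in $\Omega$, then so does $[a,e]_j$, and
\begin{equation}\label{eq:additive}
\Delta([a,e]_j)=\Delta([a,b]_j)+\Delta([b,e]_j).
\end{equation}
Indeed, apply Corollary \ref{cor:glue} in $Y$ and lift the resulting cube to $X$. This gives mutually parallel cubes $a',b',e'$ with $a=\alpha.a'$, $b=\beta.b'$ and $e=\gamma.e'$. The three discrepancies are then $\Sigma(\alpha)-\Sigma(\gamma)$, $\Sigma(\alpha)-\Sigma(\beta)$ and $\Sigma(\beta)-\Sigma(\gamma)$.

\begin{lemma}\label{lem:rough}
For all $k\ge1$ and $\eta>0$ there is $\delta>0$ with the following property. If $x\sim_{k-1}y$ and $d(x,y)\le\delta$, then some rough $k$-translation $\phi$ has $\phi(x)=y$ and $\|\phi\|\le\eta$.
\end{lemma}

\begin{proof}
We induct on $s$. If $s<k$, then $x=y$ and we take $\phi=\id$. Suppose that $k\le s$, and choose the following positive constants in order:
\begin{itemize}
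\item $\theta<2^{-s-1}$, such that every $a\in A$ with $|a|\le\theta$ moves all points of $X$ by at most $\eta/2$;
\item $\eta'\le\eta/2$, such that $|\Delta(u)|\le\theta$ whenever $u\in\Omega$ is uniformly within $\eta'$ of a cube;
\item $\delta\le\eta'$, such that the lemma holds for $Y$ with the parameters $k$, $\eta'$ and $\delta$.
\end{itemize}

Given $x$ and $y$, we obtain a rough $k$-translation $\bar\phi$ of $Y$ with $\bar\phi(\pi(x))=\pi(y)$ and $\|\bar\phi\|\le\eta'$. Put $\psi(x)=y$. For every other $z$, let $\psi(z)$ be any point nearest to $z$ in the fiber over $\bar\phi(\pi(z))$. Then $\psi$ lifts $\bar\phi$, and $\|\psi\|\le\eta'$ by our choice of metrics.

For $b\in C^\ell(X)$ we have $b^\psi\in\Omega$, since $\bar\phi$ is a rough $k$-translation. Define
\[
\rho(b)=\Delta(b^\psi).
\]
We have $([a,e]_j)^\psi=[a^\psi,e^\psi]_j$ for $j\le\ell$, so $\rho$ is a cocycle by \eqref{eq:additive}. Also $|\rho(b)|\le\theta$, because $b^\psi$ is within $\eta'$ of the cube $b^{\id}$. By \eqref{eq:lift}, the function $\tilde\rho\colon C^\ell(X)\to\RR^r$ is again a cocycle. Apply Theorem \ref{thm:cocycle} to each of its coordinates and project back to $A$. This gives $f\colon X\to A$ with
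\[
f(x)=0,\qquad |f(z)|\le\theta\ \text{ for all $z$},\qquad \rho(b)=\Sigma(f\circ b)\ \text{ for all $b$}.
\]

Now set $\phi(z)=(-f(z)).\psi(z)$. This map lifts $\bar\phi$, sends $x$ to $y$, and has $\|\phi\|\le\eta$. For every $b\in C^\ell(X)$,
\[
\Delta(b^\phi)=\Delta(b^\psi)-\Sigma(f\circ b)=0 .
\]
By Lemma \ref{lem:criterion}, $\phi$ is a rough $k$-translation.
\end{proof}

\subsection{Automatic continuity}

Let $\eps$ be the constant of Theorem \ref{thm:unique}.

\begin{lemma}\label{lem:continuity}
Every cube-preserving map $\phi\colon X\to X$ with $\|\phi\|\le\eps/2$ is continuous.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that if $x_i\to x$ and $\phi(x_i)\to z$, then $z=\phi(x)$. Choose polynomial maps $p_i\colon\NN\to X$ with $p_i(0)=x$ and $p_i(1)=x_i$. Passing to a subsequence, we may assume that $p_i\to p$ and $\phi\circ p_i\to p'$ pointwise.

The sets of cubes are closed, so $p$, $p'$ and $\phi\circ p$ are all polynomial. Both $p'$ and $\phi\circ p$ start at $\phi(x)$ and stay within $\eps/2$ of $p$. They are therefore equal, by Theorem \ref{thm:unique}. Hence $z=p'(1)=\phi(p(1))=\phi(x)$.
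\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For (i), suppose that $\phi(x)=x$ and let $y\in X$. Choose a polynomial map $p\colon\NN\to X$ with $p(0)=x$ and $p(1)=y$. Theorem \ref{thm:unique} gives $\phi\circ p=p$, so $\phi(y)=y$.

For (ii), we may assume that $\eta\le\eps/2$. Lemma \ref{lem:rough} gives rough $k$-translations $\phi,\phi'$ with $\phi(x)=y$, $\phi'(y)=x$ and $\|\phi\|,\|\phi'\|\le\eta$. Both are continuous by Lemma \ref{lem:continuity}. Each of $\phi'\phi$ and $\phi\phi'$ has a fixed point and moves points by at most $\eps$, so both are the identity by (i). Thus $\phi\in\Aut_k(X)$.
\end{proof}

\section{Bounded cocycles and polynomial maps}\label{sec:cocycles}

\subsection{The cocycle theorem}

For each $m$, fix an \emph{invariant mean} on $\NN^m$. This is a linear functional $u\mapsto\M_tu(t)$ on bounded real functions such that
\[
\inf u\le\M_tu(t)\le\sup u
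\qquad\text{and}\qquad
\M_tu(t+h)=\M_tu(t)\quad(h\in\NN^m).
\]
For example, one can take the limit of the averages over $\{0,\dots,N\}^m$ along a non-principal ultrafilter.

As in \cite{GMV2}, we lower the order of $\rho$ by averaging $\rho([c,c'])$ over cubes $c'$ parallel to $c$. Here, however, we average only over the shifts of $c$ inside one polynomial map. The main point is that the choice of this map does not matter.

\begin{lemma}\label{lem:descent}
Let $n\ge1$ and let $\rho$ be a bounded real $(n+1)$-cocycle. Then there is an $n$-cocycle $\rho'$ with $\|\rho'\|_\infty\le\|\rho\|_\infty$ such that
\[
\rho([c,c'])=\rho'(c)-\rho'(c')\qquad\text{whenever }c\parallel c'.
\]
\end{lemma}

\begin{proof}
A \emph{model} for $c\in C^n(X)$ is a pair $(p,q)$, where $p\colon\NN^m\to X$ is polynomial and $q$ is a parallelepiped in $\NN^m$ with $p\circ q\parallel c$. Models exist by Lemma \ref{lem:extension}. Given one, put $c_t=p\circ(q+t)$ for $t\in\NN^m$. Since $[q,q+t]$ is a parallelepiped, we have $c_t\parallel c_0\parallel c$. Define
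\[
\rho'(c)=\M_t\rho([c,c_t]).
\]

\emph{The value does not depend on the model.} Let $(p^*,q^*)$ be a second model, on $\NN^{m^*}$, with shifts $c^*_w$. Let $\mu$ and $\mu^*$ be the two values, and let $h$ and $h^*$ be the first edges of $q$ and $q^*$. Fix $t$ and $w$, and consider the cubes
\[
[c_{t+ih},c^*_{w+ih^*}],\qquad i=0,1,2,\dots.
\]
The face $\{\omega_1=1\}$ of each is the face $\{\omega_1=0\}$ of the next, so they have the form $[b_i,b_{i+1}]_1$. Using additivity first in coordinate $n+1$ and then in coordinate $1$, we get
\[
\sum_{i=0}^{N-1}\Bigl(\rho([c,c^*_{w+ih^*}])-\rho([c,c_{t+ih}])\Bigr)
=\sum_{i=0}^{N-1}\rho([c_{t+ih},c^*_{w+ih^*}])
=\rho([b_0,b_N]_1).
\]
The right-hand side has absolute value at most $\|\rho\|_\infty$. Taking means in $t$ and then in $w$ gives $N|\mu^*-\mu|\le\|\rho\|_\infty$. Since $N$ is arbitrary, $\mu=\mu^*$.

\emph{The bound and the identity.} Clearly $\|\rho'\|_\infty\le\|\rho\|_\infty$. If $c\parallel c'$, then a model for $c$ is also a model for $c'$, and so
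\[
\rho'(c)-\rho'(c')=\M_t\bigl(\rho([c,c_t])-\rho([c',c_t])\bigr)=\rho([c,c']).
\]

\emph{The function $\rho'$ is a cocycle.} Let $a\parallel b\parallel e$ be $(n-1)$-cubes and let $j\le n$. Extend the cube given by Corollary \ref{cor:glue} to a polynomial map $p\colon\NN^{n+1}\to X$. Then $a$, $b$, $e$ are the compositions of $p$ with
\[
q_a(\omega)=(\omega,0,0),\qquad q_b(\omega)=(\omega,1,0),\qquad q_e(\omega)=(\omega,1,1).
\]
The maps $[q_a,q_e]_j$, $[q_a,q_b]_j$ and $[q_b,q_e]_j$ are parallelepipeds. Together with $p$, they give models for $[a,e]_j$, $[a,b]_j$ and $[b,e]_j$. Write $a_t=p\circ(q_a+t)$, and define $b_t$ and $e_t$ likewise. Additivity of $\rho$ in coordinate $j$, applied to $[a,a_t]\parallel[b,b_t]\parallel[e,e_t]$, reads
\[
\rho\bigl(\bigl[[a,e]_j,[a_t,e_t]_j\bigr]\bigr)
=\rho\bigl(\bigl[[a,b]_j,[a_t,b_t]_j\bigr]\bigr)
+\rho\bigl(\bigl[[b,e]_j,[b_t,e_t]_j\bigr]\bigr).
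\]
Taking the mean in $t$ gives $\rho'([a,e]_j)=\rho'([a,b]_j)+\rho'([b,e]_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cocycle}]
If $\ell=1$, put $f(z)=\rho([z,x])$, which makes sense by ergodicity. Additivity gives $f(x)=0$ and $\rho([z,z'])=f(z)-f(z')$. If $\ell>1$, take $\rho'$ from Lemma \ref{lem:descent}, and let $f$ be the function obtained for $\rho'$ by induction. Then
\[
\rho([c,c'])=\Sigma(f\circ c)-\Sigma(f\circ c')=\Sigma(f\circ[c,c']).\qedhere
\]
\end{proof}

\subsection{The uniqueness theorem}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We induct on $s$, the case $s=0$ being trivial. If $\eps$ is small enough, the inductive hypothesis gives $\pi\circ p=\pi\circ p'$. Hence $p'(t)=\alpha(t).p(t)$ for some $\alpha\colon\NN\to A$ with $\alpha(0)=0$. The action is free, so $d(z,a.z)$ has a positive minimum on the compact set of pairs $(z,a)$ for which $a$ is not small. If $\eps$ is less than this minimum, every $\alpha(t)$ is small.

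Compose $p$ and $p'$ with the parallelepiped $\omega\mapsto t+|\omega|$ of dimension $s+1$. By Theorem \ref{thm:weak}(ii) and \eqref{eq:lift},
\[
\sum_{i=0}^{s+1}(-1)^i\binom{s+1}{i}\tilde\alpha(t+i)=0\qquad\text{for all }t\in\NN .
\]
So $\tilde\alpha\colon\NN\to\RR^r$ is a polynomial in the ordinary sense. It is bounded and vanishes at $0$, so it vanishes identically.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and of cases (a) and (b) of Theorem \ref{thm:simple}.

\appendix

\section{The topological hypotheses}\label{app}

Case (c) of Theorem \ref{thm:simple} follows from case (b) and the next proposition.

\begin{proposition}
A locally connected nilspace $X$ of finite covering dimension is Lie-fibered.
\end{proposition}

The proof uses two classical facts that were not needed above.
\begin{itemize}
\item (Gleason \cite[Theorem 3.3]{G50}.) The quotient map of a free continuous action of a compact Lie group on a compact Hausdorff space is a locally trivial bundle.
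\item (Pontryagin; see \cite[Chapter 8]{HM}.) A compact metrizable abelian group that is connected and locally connected is a product of at most countably many circles.
\end{itemize}

\begin{proof}
We first show that every continuous map $[0,1]^m\to X_{k-1}$ lifts to $X_k$. Since $A_k$ has countably many characters, there are closed subgroups $A_k=K_0\supseteq K_1\supseteq\cdots$ with trivial intersection such that each $A_k/K_j$ is Lie. The map $X_k/K_{j+1}\to X_k/K_j$ is the quotient by a free action of the Lie group $K_j/K_{j+1}$. It is therefore a locally trivial bundle, and maps from $[0,1]^m$ lift through it. Successive lifts define a map into $\varprojlim X_k/K_j=X_k$, as required.

Now suppose inductively that $A_1,\dots,A_{k-1}$ are Lie. By Theorem \ref{thm:main}, $X_{k-1}$ is a manifold, so it contains a copy of some $[0,1]^m$ with non-empty interior $U$. Lifting this copy gives a continuous section over $U$. Hence $X_k$ has an open subset homeomorphic to $U\times A_k$. Being a quotient of $X$, the space $X_k$ is locally connected, and it follows that $A_k$ is too. The identity component of $A_k$ is thus open, and is a product of circles.

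If there were infinitely many circles, then $[0,1]^m$ would embed in $X_k$ for every $m$. A lift of such an embedding to $X$ is again an embedding, so $X$ would have infinite covering dimension. Hence there are finitely many circles, and $A_k$ is Lie.
\end{proof}

\end{document}
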